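\documentclass{article}

\title{Optimal Restrictions of Infinite Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[letterpaper, total={5.5in, 8in}]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=magenta}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\AND}{\wedge}
\newcommand{\OR}{\vee}
\newcommand{\BSigma}{\boldsymbol{\Sigma}}
\newcommand{\BPi}{\boldsymbol{\Pi}}
\newcommand{\BDelta}{\boldsymbol{\Delta}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

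\maketitle

\begin{abstract}
Leach's restriction lemma simplifies a Borel function by fixing input bits, at a controlled cost in the rank of a given infinite alternating tree. We extend the lemma to functions that are simple only on the pieces of a countable cover, and we determine for all countable ordinals the exact cost of making a function constant. This settles Leach's conjecture that a circuit of rank less than $\gamma$ can be made constant at no cost to a tree of rank $\gamma$: it holds if and only if $\gamma \leq 3$ or $\gamma$ is a power of $\omega$. For every successor $\gamma \geq 4$, some circuit of smaller rank forces the tree down to rank at most $3$. We also prove that the conjecture becomes true for every $\gamma$ when restrictions are replaced by projections, which may substitute literals as well as constants.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

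The Borel subsets of $2^\NN$ are the sets computed by countable well-founded Boolean circuits. Sipser \cite{sipser} used this description to separate the finite levels of the Borel hierarchy by means of \emph{restrictions}, which fix some input bits and leave the others free. Leach \cite{leach} recently carried the method through all countable ordinals, obtaining an infinite counterpart of H{\aa}stad's switching lemma \cite{hastad}. In this paper, we find the exact strength of the method.

Write $[\rho] \subseteq 2^\NN$ for the subcube determined by a restriction $\rho$, and $f^\rho$ for $f|_{[\rho]}$. The cost of a restriction is measured on a \emph{$\gamma$-tree function}, the function computed by an infinitely branching tree of rank $\gamma$ with alternating $\AND$- and $\OR$-gates and distinct variables at the leaves. Leach's \emph{restriction lemma} \cite[Theorem~1.1]{leach} says that if $f \colon 2^\NN \to 2^\NN$ is $\BSigma^0_{\alpha+1}$-measurable and $g$ is an $(\alpha+\beta)$-tree function, then some restriction makes $f$ continuous and leaves $g$ a $\beta$-tree function. If $f$ takes values in $\{0,1\}$ and $\beta \geq 1$, it can be made constant at the same cost \cite[Corollary~1.2]{leach}. Leach showed that the rank $\beta$ is optimal in the first statement, and left open the optimal rank in the second.

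Our first result weakens the hypothesis of the restriction lemma. The function need only be simple on each of countably many pieces, and the pieces may lie up to two levels higher in the Borel hierarchy.

\begin{theorem}[The piecewise restriction lemma]
\label{piecewise}
Let $\theta \geq 1$ and $\eta$ be countable ordinals, and let $g$ be a $(\theta+\eta)$-tree function. Suppose that $2^\NN$ is covered by sets $P_0, P_1, \ldots \in \BSigma^0_{\theta + \min(\eta,2)}$ and that $f \colon 2^\NN \to 2^\NN$ is $\BSigma^0_\theta$-measurable on each subspace $P_n$. Then there is a restriction $\rho$ such that $[\rho]$ lies in a single $P_n$, the function $f^\rho$ is continuous, and $g^\rho$ is a $(1+\eta)$-tree function.
\end{theorem}

For $\beta \geq 1$, Leach's lemma is the case of one piece, with $\theta = \alpha+1$ and $\beta = 1+\eta$. For finite $\eta$, the class of the pieces cannot be raised (Corollary~\ref{pieces-sharp}).

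Our main result gives the exact cost of making a function constant. Put
\begin{equation*}
    e(\alpha) =
    \begin{cases}
        0 & \text{if } \alpha = 0, \\
        1 & \text{if } \alpha = 1 \text{ or } \alpha \text{ is a limit ordinal}, \\
        2 & \text{if } \alpha \geq 2 \text{ is a successor ordinal}.
    \end{cases}
\end{equation*}

\begin{theorem}[The optimal constant restriction lemma]
\label{main}
Let $\alpha$ and $\beta \geq 1$ be countable ordinals, and let $g$ be an $(\alpha+\beta)$-tree function.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item For every $\BSigma^0_{\alpha+1}$-measurable $f \colon 2^\NN \to \NN$, there is a restriction $\rho$ such that $f^\rho$ is constant and $g^\rho$ is an $(e(\alpha)+\beta)$-tree function.
    \item There is a set $B \in \BSigma^0_\alpha$ such that, whenever $[\rho]$ is contained in $B$ or disjoint from $B$, the function $g^\rho$ computes a set of Borel rank at most $e(\alpha)+\beta$.
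\end{enumerate}
\end{theorem}

Leach conjectured that there is no cost at all: any circuit of rank less than $\gamma$ should become constant under a restriction that keeps a given $\gamma$-tree function a $\gamma$-tree function \cite[Conjecture~6.3]{leach}. Theorem~\ref{main} decides every instance.

\begin{corollary}
\label{conjecture}
Let $1 \leq \gamma < \omega_1$. Leach's conjecture holds for $\gamma$-tree functions if and only if $\gamma \leq 3$ or $\gamma = \omega^\xi$ for some ordinal $\xi$.
\end{corollary}

The first counterexample, at $\gamma = 4$, is easy to describe. The inputs of each bottom gate of the tree determine a subset of $\NN$. Let $B$ consist of those $x$ for which the interleaving of some two of these subsets spells out the rest of $x$. This is a $\BSigma^0_3$ set. It is too thin to contain a subcube on which $g$ is discontinuous, but it meets every subcube on which two bottom gates still depend on infinitely many variables.

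This obstruction uses the independence of different gates, and it disappears once variables may be reused. A \emph{projection} is a map $\pi \colon 2^\NN \to 2^\NN$ each of whose coordinates $\pi(y)_i$ is a constant, a variable $y_j$, or a negated variable $\overline{y}_j$.

\begin{theorem}[The projection lemma]
\label{projection}
Let $1 \leq \gamma < \omega_1$. For every $\gamma$-tree function $g$ and every $\BSigma^0_\gamma$-measurable $f \colon 2^\NN \to \NN$, there is a projection $\pi$ such that $f \circ \pi$ is constant and $g \circ \pi = g$.
\end{theorem}

The class $\BSigma^0_\gamma$ is optimal here, since $g$ itself is $\BSigma^0_{\gamma+1}$-measurable.

The closest earlier results are in \cite[Section~6]{leach}. There Leach observed that one level can be saved in his corollary, and he proved his conjecture for $\gamma \leq 3$. Our proofs of Theorem~\ref{piecewise} and Theorem~\ref{main}(a) build directly on his arguments: we extend his rank-$3$ construction to all trees, and combine it with his induction and a compactness argument. The matching bound in Theorem~\ref{main}(b) needs a different idea. Reading information from the interleaving of two infinite sets is a simple form of the oscillation method of partition calculus, due largely to Todorcevic and surveyed in \cite{oscillations}.

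Hou proved the analog of the conjecture in which subcubes are replaced by arbitrary closed sets \cite[Theorem~6.5]{leach}, using a theorem of Louveau and Saint Raymond \cite{lsr}. Theorem~\ref{projection} shows that for tree functions the closed set can be taken to be the image of a projection. Projections come from finite complexity theory \cite{skyum}, and random projections take the place of random restrictions in the average-case depth hierarchy theorem of H{\aa}stad, Rossman, Servedio, and Tan \cite{hrst}. Our proof of Theorem~\ref{projection} uses Borel determinacy \cite{martin}. All of the other proofs are elementary.

\subsection{Outline of the paper}

Section~\ref{sec:background} sets up notation. We prove Theorem~\ref{piecewise} in Section~\ref{sec:proof}. In Section~\ref{sec:consequences}, we deduce Theorem~\ref{main}(a) and a version for $\BSigma^0_\lambda$-measurable functions with $\lambda$ a limit. Section~\ref{sec:projections} contains the proof of Theorem~\ref{projection}. In Section~\ref{sec:sharpness}, we prove Theorem~\ref{main}(b) and Corollary~\ref{conjecture}. The construction of the counterexample there depends only on Section~\ref{sec:background}.

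\section{Borel sets, trees, and restrictions}
\label{sec:background}

All ordinals are countable, and $\NN$ has the discrete topology. Our definitions of Borel rank and tree functions agree with those in \cite{leach}. For background in descriptive set theory, see \cite{kechris}.

\subsection{Preliminaries}

\begin{definition}
A \emph{restriction} $\rho$ is a partial assignment of bits to the variables $x_0, x_1, \dots$. Variables outside its domain are \emph{free}. The \emph{subcube} $[\rho]$ is the set of points of $2^\NN$ extending $\rho$. We say that $\rho$ \emph{decides} a set $A$ if $[\rho] \subseteq A$ or $[\rho] \cap A = \emptyset$.
\end{definition}

We identify $[\rho]$ with the cube on its free variables, so results about $2^\NN$ can be applied inside any infinite subcube. We write $A^\rho$ for $A \cap [\rho]$, regarded as a subset of the space $[\rho]$.

\begin{definition}
The classes $\BSigma^0_0$ and $\BPi^0_0$ consist of the clopen sets. For $\xi \geq 1$, the $\BSigma^0_\xi$ sets are the countable unions of sets from $\bigcup_{\zeta < \xi} \BPi^0_\zeta$, the $\BPi^0_\xi$ sets are their complements, and $\BDelta^0_\xi = \BSigma^0_\xi \cap \BPi^0_\xi$. The \emph{rank} of a Borel set is the least $\xi$ for which it is $\BSigma^0_\xi$ or $\BPi^0_\xi$. A function is \emph{$\BSigma^0_\xi$-measurable} if preimages of open sets are $\BSigma^0_\xi$.
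\end{definition}

A $\{0,1\}$-valued function \emph{computes} the preimage of $1$. The sets of rank at most $\xi$ are exactly those computed by infinite circuits of rank at most $\xi$ \cite[Section~2.3]{leach}, so we work with sets and need no circuits other than trees.

\begin{definition}
Let $\theta \geq 1$. A map $\varphi$ from a subcube to $2^\NN$ \emph{$\theta$-collapses} a Borel set $A$ if the following hold:
\begin{itemize}
    \item If $A$ has rank less than $\theta$, then $\varphi^{-1}(A)$ is clopen.
    \item If $A$ is $\BSigma^0_{\theta+\zeta}$ (resp.\ $\BPi^0_{\theta+\zeta}$), then $\varphi^{-1}(A)$ is $\BSigma^0_{1+\zeta}$ (resp.\ $\BPi^0_{1+\zeta}$).
\end{itemize}
A restriction $\rho$ \emph{$\theta$-collapses} $A$ if the inclusion $[\rho] \to 2^\NN$ does.
\end{definition}

\begin{lemma}
\label{generators}
For every $\theta \geq 1$ and every countable family $\mathcal{A}$ of Borel sets, there is a countable family $\mathcal{F}$ of sets of rank less than $\theta$ with the following property. If $\varphi^{-1}(F)$ is clopen for all $F \in \mathcal{F}$, then $\varphi$ $\theta$-collapses every member of $\mathcal{A}$.
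\end{lemma}

\begin{proof}
Sets of rank less than $\theta$ can be put into $\mathcal{F}$. By taking complements and countable unions of families, it remains to find, for one $\zeta$ and one $A \in \BSigma^0_{\theta+\zeta}$, a family guaranteeing that $\varphi^{-1}(A) \in \BSigma^0_{1+\zeta}$. We use induction on $\zeta$. Write $A = \bigcup_n A_n$ with $A_n \in \BPi^0_{\xi_n}$ and $\xi_n < \theta+\zeta$. If $\xi_n < \theta$, put $A_n$ into $\mathcal{F}$. Otherwise $\xi_n = \theta + \zeta_n$ with $\zeta_n < \zeta$, and we add a countable family guaranteeing that $\varphi^{-1}(A_n) \in \BPi^0_{1+\zeta_n}$. Since $1+\zeta_n < 1+\zeta$, this suffices.
\end{proof}

\subsection{Tree functions}

\begin{definition}
A \emph{full tree} of rank $0$ is a single leaf. In a full tree of rank $\gamma+1$, the children of the root are the roots of $\omega$ full trees of rank $\gamma$. In a full tree of limit rank $\gamma$, they are the roots of $\omega$ full trees of each rank less than $\gamma$. The \emph{rank} of a node is the rank of the full tree rooted there. Nodes of positive rank are \emph{gates}.
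\end{definition}

\begin{definition}
A \emph{full alternating tree} is a full tree whose leaves are labeled by distinct variables and whose gates are labeled $\AND$ or $\OR$, with adjacent gates labeled differently. A \emph{$\gamma$-tree function} is a function computed by a full alternating tree of rank $\gamma$. Not every variable needs to occur in the tree.
\end{definition}

We write $v(x)$ for the value of a node $v$ on input $x$. The \emph{variables of $v$} are those labeling leaves at or below $v$. Two nodes are \emph{incomparable} if neither is at or below the other; in that case they have no variables in common. An $\OR$-gate of rank $\xi$ computes a $\BSigma^0_\xi$ set, and an $\AND$-gate of rank $\xi$ computes a $\BPi^0_\xi$ set. The \emph{neutral value} of an $\OR$-gate is $0$, and that of an $\AND$-gate is $1$.

\subsection{Restrictions of trees}

\begin{definition}
Under a restriction $\rho$, a node $v$ of a full alternating tree is
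\begin{itemize}
    \item \emph{untouched} if all of its variables are free, and \emph{touched} otherwise;
    \item \emph{live} if it is not constant on $[\rho]$;
    \item \emph{preserved} if it agrees on $[\rho]$ with a free variable;
    \item \emph{suppressed} if it has a parent and equals the neutral value of that parent throughout $[\rho]$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{basic}
Fix a restriction $\rho$ and a node $v$.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item Suppose $v$ has a parent with neutral value $a$. If $v$ is untouched or has an untouched child, then setting all free variables of $v$ to $a$ suppresses $v$.
    \item If $v$ is a live gate, then each of its children is live or suppressed, and its live children take every combination of values on $[\rho]$.
    \item If $v$ is live, it can be preserved by fixing all but one of its free variables.
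\end{enumerate}
\end{lemma}

\begin{proof}
A node whose variables all equal $a$ has value $a$. By alternation, a single child of value $a$ gives $v$ the value $a$. This proves (a). For (b), a constant child that is not suppressed would make $v$ constant, and distinct children have disjoint sets of variables. For (c), use induction on rank: preserve one live child, and use (b) to fix all the other children at the neutral value.
\end{proof}

\begin{definition}
Let $C$ and $C'$ be full alternating trees of positive rank with the same root label. A restriction $\rho$ \emph{reduces} $C$ to $C'$ if the variables of $C'$ are free and occur in $C$, and the unsuppressed children of the root of $C$ can be matched bijectively with the children of the root of $C'$ so that matched nodes agree on $[\rho]$. We then also say that $\rho$ reduces $C$ \emph{to rank} $\rank(C')$.
\end{definition}

In this situation $C$ and $C'$ compute the same function on $[\rho]$. If an extension of $\rho$ reduces $C'$ to $C''$, then it also reduces $C$ to $C''$.

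\section{Proof of the piecewise restriction lemma}
\label{sec:proof}

The proof has two ingredients. The first lowers the ranks of the sets and of the tree together.

\begin{lemma}[Collapse lemma]
\label{collapse}
Let $\theta \geq 1$, let $\mathcal{A}$ be a countable family of Borel sets, and let $(C_i)_{i \in I}$ be a nonempty countable family of full alternating trees on disjoint sets of variables, with $\rank(C_i) = \theta+\eta_i$. Then some restriction $\theta$-collapses every member of $\mathcal{A}$ and reduces each $C_i$ to rank $1+\eta_i$.
\end{lemma}

For successor $\theta$, this is a reformulation of \cite[Lemma~3.1]{leach}, and the case of limit $\theta$ is implicit in the proof given there. We include a proof along Leach's lines, since we need this exact form.

The second ingredient handles the last levels without lowering the rank of the tree. Its first assertion is \cite[Theorem~6.4]{leach} when $\gamma \leq 3$.

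\begin{lemma}[Covering lemma]
\label{covering}
Let $k \in \{0,1,2\}$, and let $C$ be a full alternating tree of rank $\gamma > k$.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item Every set of rank at most $k$ is decided by a restriction reducing $C$ to rank $\gamma$.
    \item If countably many $\BSigma^0_{k+1}$ sets cover $2^\NN$, then one of them contains $[\rho]$ for some $\rho$ reducing $C$ to rank $\gamma$.
\end{enumerate}
\end{lemma}

\subsection{Using the two lemmas}

\begin{proof}[Proof of Theorem~\ref{piecewise}]
Put $k = \min(\eta,2)$, so that $k < 1+\eta$. For $n,i \in \NN$ and $b \in \{0,1\}$, choose $S_{nib} \in \BSigma^0_\theta$ with
\begin{equation*}
    S_{nib} \cap P_n = \{x \in P_n : f(x)_i = b\}.
\end{equation*}
Apply Lemma~\ref{collapse} to the tree computing $g$ and to all the sets $P_n$ and $S_{nib}$. On the resulting subcube, $g$ is a $(1+\eta)$-tree function, each $S_{nib}$ is open, and each $P_n$ is $\BSigma^0_{k+1}$. Lemma~\ref{covering}(b) gives a further restriction $\rho$ such that $g^\rho$ is a $(1+\eta)$-tree function and $[\rho] \subseteq P_n$ for some $n$. Each set $\{x \in [\rho] : f(x)_i = b\} = S_{nib}^\rho$ is open in $[\rho]$, so $f^\rho$ is continuous.
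\end{proof}

\subsection{Proof of the collapse lemma}

We use induction on $\theta$. By the \emph{basic case} for $\theta$, we mean the case in which every $\eta_i$ is $0$ and every member of $\mathcal{A}$ has rank less than $\theta$.

\begin{proof}[Reduction to the basic case]
By Lemma~\ref{generators}, we may assume that all members of $\mathcal{A}$ have rank less than $\theta$. Suppress every node of rank less than $\theta$ whose parent has rank greater than $\theta$. The nodes of rank $\theta$ are untouched and have disjoint sets of variables, so the basic case reduces each of them to rank $1$ and makes the members of $\mathcal{A}$ clopen. Next, at each gate of limit rank greater than $\theta$, choose an infinite and coinfinite set of its children of rank $\theta$, and preserve them.

By induction on $\zeta$, every gate of rank $\theta+\zeta$, other than those just preserved, is now reduced to rank $1+\zeta$. Indeed, the successor step is immediate. When $\zeta$ is a limit, the surviving children have new ranks $0$ and $1+\zeta'$ for $\zeta' < \zeta$. These are all the ordinals below $\zeta = 1+\zeta$, and each occurs infinitely often.
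\end{proof}

The basic case for $\theta = 1$ is trivial. For the remaining basic cases, write $\mathcal{A} = \{A_0, A_1, \dots\}$, and fix a sequence $(i_s)_{s \in \NN}$ listing every element of $I$ infinitely often. The next argument goes back to Sipser \cite{sipser}.

\begin{proof}[Proof of the $\theta = 2$ case]
After taking complements, we may assume that each $A_s$ is open. Start with a restriction $\rho$ fixing the variables that occur in no tree. We extend $\rho$ in stages, each of which touches only finitely many gates of rank $1$. At stage $s$, do the following:
\begin{enumerate}
    \item Preserve an untouched child of the root of $C_{i_s}$, leaving it one free variable $y_s$.
    \item Consider in turn each assignment $\sigma$ to $y_0, \dots, y_s$. If $A_s$ meets $[\rho \cup \sigma]$, fix finitely many variables other than $y_0, \dots, y_s$ so that $[\rho \cup \sigma] \subseteq A_s$. Then suppress each newly touched gate of rank $1$ by Lemma~\ref{basic}(a).
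\end{enumerate}
After stage $s$, membership in $A_s$ depends only on $y_0, \dots, y_s$. After all stages, suppress the gates of rank $1$ that are still untouched. Each root then has infinitely many preserved children, and its other children are suppressed.
\end{proof}

\begin{proof}[Proof of the successor case]
Let $\theta = \kappa+1$ with $\kappa \geq 2$. The lemma for $\kappa$ reduces every $C_i$ to rank $2$ and gives every $A_s$ rank at most $1$. Now apply the case $\theta = 2$.
\end{proof}

\begin{proof}[Proof of the limit case]
List the children of all the roots as $c_0, c_1, \dots$. We construct restrictions $\rho_0 \subseteq \rho_1 \subseteq \cdots$, limit ordinals $\lambda_s \leq \theta$, and distinct variables $y_0, y_1, \dots$ such that:
\begin{enumerate}[label=(\roman*)]
    \item $\rho_s$ reduces each $C_i$ to a tree $C_{i,s}$ of rank $\lambda_s$;
    \item for $r < s$, the variable $y_r$ labels a child of the root of $C_{i_r,s}$;
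    \item every $A_m^{\rho_s}$ has rank less than $\lambda_s$;
    \item for $r < s$, the set $A_r^{\rho_s}$ is clopen, and $c_r$ is suppressed or agrees on $[\rho_s]$ with one of $y_0, \dots, y_r$.
\end{enumerate}
Begin with $\rho_0 = \emptyset$ and $\lambda_0 = \theta$.

At stage $s$, the root of $C_{i_s,s}$ has infinitely many leaves among its children. Let $y_s$ be the label of a new one. Delete the leaves $y_0, \dots, y_s$ from the trees $C_{i,s}$, keeping these variables free. If $c_s$ is matched with a child that has not been deleted, suppress that child and delete it too. What remains is a family of full alternating trees $C_i'$ of rank $\lambda_s$.

Choose $\kappa$ with $\rank(A_s^{\rho_s}) < \kappa < \lambda_s$, and write $\lambda_s = \kappa + \lambda_{s+1}$. Then $\lambda_{s+1}$ is a limit ordinal, so $1+\lambda_{s+1} = \lambda_{s+1}$. Work in the cube on the currently free variables other than $y_0, \dots, y_s$. Each $A_m$ has $2^{s+1}$ sections in this cube, one for each assignment to $y_0, \dots, y_s$. Apply the lemma for $\kappa$ to all these sections and to the trees $C_i'$, and let $\rho_{s+1}$ be the resulting restriction. Attaching $y_0, \dots, y_s$ to their roots again gives (i) and (ii).

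A section of rank less than $\kappa$ has become clopen, and a section of rank $\kappa+\zeta < \lambda_s$ now has rank at most $1+\zeta < \lambda_{s+1}$. Since each $A_m$ has finitely many sections, (iii) and (iv) follow.

Let $\rho = \bigcup_s \rho_s$. Every $A_m^\rho$ is clopen and every $y_r$ is free. By (i), (ii), and (iv), the unsuppressed children of the root of $C_i$ compute exactly the variables $y_r$ with $i_r = i$. Thus $\rho$ reduces each $C_i$ to rank $1$.
\end{proof}

\subsection{Proof of the covering lemma}

\begin{proof}[Proof of Lemma~\ref{covering}\textup{(a)}]
Let $A$ have rank at most $k$, and fix all variables not occurring in $C$. If $A$ is clopen, it depends on the variables of finitely many children of the root, and we suppress these children by fixing all their variables. If $\gamma$ is infinite, then $\gamma = 3+\gamma = 1+\gamma$, so Lemma~\ref{collapse} with $\theta = 3$ brings us to the clopen case. We may therefore assume that $\gamma$ is finite and $k \geq 1$.

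Call a restriction \emph{safe} if it touches only finitely many children of the root, each of which is suppressed or has an untouched child. By Lemma~\ref{basic}(a), a safe restriction extends to one reducing $C$ to rank $\gamma$. If $k = 1$, we may assume that $A$ is open and nonempty. It then contains $[\rho]$ for a finite $\rho$, which is safe because $\gamma \geq 2$.

Now let $k = 2$, so that $\gamma \geq 3$. After taking a complement, write $A = \bigcap_n U_n$ with each $U_n$ open. We may assume that $A$ meets $[\rho]$ for every safe $\rho$, since otherwise we are done.

For a set $S$ of nodes containing the root and closed under parents, let $\partial S$ be the set of nodes outside $S$ whose parent is in $S$. Every leaf of $C$ lies either in $S$, or at or below exactly one node of $\partial S$. A \emph{state} is a pair $(S,p)$ in which $S$ is finite and $p$ is a restriction that fixes exactly the variables of finitely many nodes of $\partial S$, suppressing each of these nodes.

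We claim that for every state $(S,p)$, every $n$, and every assignment $\sigma$ to the leaves of $C$ in $S$, there is a state $(S,p')$ with $p \subseteq p'$ and $[p' \cup \sigma] \subseteq U_n$. To see this, extend $p \cup \sigma$ to a restriction $q$ by suppressing all leaves in $\partial S$. A gate in $S \cup \partial S$ is touched by $q$ only if it lies in $S$ or is fixed by $p$, and there are finitely many such gates. Since all children and grandchildren of the root are gates, $q$ is safe. Choose $x \in A \cap [q]$ and a finite set $F$ of variables such that every point agreeing with $x$ on $F$ lies in $U_n$.

Finitely many $v \in \partial S$ are untouched by $p$ and have a variable in $F$. For each of them, copy $x$ on the variables of $v$ in $F$, and give the other variables of $v$ the neutral value of its parent. This suppresses $v$: if $v$ is a leaf, because $x \in [q]$, and if $v$ is a gate, by Lemma~\ref{basic}(a). Let $p'$ be the resulting extension of $p$. Every point of $[p' \cup \sigma]$ agrees with $x$ on $F$, which proves the claim.

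Start with $S$ consisting of the root and $p = \emptyset$. At stage $n$, apply the claim to each of the finitely many $\sigma$ in turn, so that $[p] \subseteq U_n$. Then, for each gate currently in $S$, add to $S$ one of its children in $\partial S$ that is untouched by $p$. The result is again a state.

Let $S_\infty$ and $p_\infty$ be the unions over all stages. Every gate in $S_\infty$ has infinitely many children in $S_\infty$, so $S_\infty$ is a full alternating tree of rank $\gamma$. Its leaves are free. Each node of $\partial S_\infty$ is suppressed or untouched by $p_\infty$. Suppressing the untouched ones gives a restriction $\rho$ that reduces $C$ to $S_\infty$ and satisfies $[\rho] \subseteq A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{covering}\textup{(b)}]
Refine the cover to a cover by $\BPi^0_k$ sets $A_0, A_1, \dots$. Part (a) gives $\rho_0 \subseteq \rho_1 \subseteq \cdots$ such that $\rho_n$ decides $A_n$ and reduces $C$ to rank $\gamma$. Choose $x \in \bigcap_n [\rho_n]$ and $n$ with $x \in A_n$. Then $[\rho_n] \subseteq A_n$.
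\end{proof}

\section{Consequences of the piecewise restriction lemma}
\label{sec:consequences}

\subsection{The rank of a tree function}

We will need the following form of the Borel hierarchy theorem, which is well known.

\begin{corollary}
\label{hierarchy}
For $\gamma \geq 1$, the set computed by a $\gamma$-tree function $g$ is not $\BDelta^0_\gamma$. In particular, its rank is exactly $\gamma$.
\end{corollary}

\begin{proof}
Otherwise $g$ is $\BSigma^0_\gamma$-measurable. Theorem~\ref{piecewise}, with one piece and $(\theta,\eta) = (\gamma,0)$, then makes $g$ a continuous $1$-tree function. But a continuous $\{0,1\}$-valued function depends on only finitely many variables.
\end{proof}

\subsection{Making a function constant}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Choose $\theta$ and $\eta$ as follows:
\begin{itemize}
    \item If $\alpha = 0$, let $\theta = 1$ and $1+\eta = \beta$.
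    \item If $\alpha = 1$ or $\alpha$ is a limit, let $\theta = \alpha$ and $\eta = \beta$.
    \item If $\alpha \geq 2$ is a successor, let $\theta+1 = \alpha$ and $\eta = 1+\beta$.
\end{itemize}
In each case,
\begin{equation*}
    \theta+\eta = \alpha+\beta, \qquad 1+\eta = e(\alpha)+\beta, \qquad \theta + \min(\eta,2) \geq \alpha+1.
\end{equation*}
Apply Theorem~\ref{piecewise} to the pieces $P_n = f^{-1}(\{n\})$ and any constant map $2^\NN \to 2^\NN$.
\end{proof}

Theorem~\ref{main} concerns $\BSigma^0_\xi$-measurable functions with $\xi$ a successor. The limit classes follow from it. Recall that every limit ordinal has the form $\mu + \omega^\xi$ with $\xi \geq 1$.

\begin{corollary}
\label{limit-classes}
Let $\lambda = \mu+\omega^\xi$ with $\xi \geq 1$, and let $\beta \geq 0$. For every $\BSigma^0_\lambda$-measurable $f \colon 2^\NN \to \NN$ and every $(\lambda+\beta)$-tree function $g$, there is a restriction $\rho$ such that $f^\rho$ is constant and $g^\rho$ is an $(\omega^\xi+\beta)$-tree function.
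\end{corollary}

\begin{proof}
Put $\gamma = \omega^\xi+\beta$. By Lemma~\ref{collapse} with $\theta = \mu+1$, we can pass to a subcube on which $f$ is $\BSigma^0_{\omega^\xi}$-measurable and $g$ is a $\gamma$-tree function. Cover this subcube by sets $A_n$ of ranks $\alpha_n < \omega^\xi$, on each of which $f$ is constant. Since $\alpha_n + \gamma = e(\alpha_n) + \gamma = \gamma$, Theorem~\ref{main}(a) gives $\rho_0 \subseteq \rho_1 \subseteq \cdots$ such that $\rho_n$ decides $A_n$ and $g^{\rho_n}$ is a $\gamma$-tree function. A point of $\bigcap_n [\rho_n]$ lies in some $A_n$, and then $[\rho_n] \subseteq A_n$.
\end{proof}

\section{Generalization to projections}
\label{sec:projections}

We now prove Theorem~\ref{projection}. Let $C$ be the tree computing $g$. If $\gamma = 1$, the result follows from Lemma~\ref{covering}(b) by renaming variables. Assume from now on that $\gamma = 1+\delta$ with $\delta \geq 1$.

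We first separate off the bottom layer of gates. Let $D$ be a full alternating tree of rank $\delta$ with the same root label as $C$, and number its leaves $0, 1, 2, \dots$. For $b \in 2^\NN$, let $H(b)$ be the output of $D$ when leaf $n$ receives the neutral value of its parent if $b_n = 1$, and the opposite value if $b_n = 0$. For an array $x \in 2^{\NN \times \NN}$, define
\begin{equation*}
    r(x)_n = \bigvee_{k \in \NN} x_{n,k} \qquad \text{and} \qquad G(x) = H(r(x)).
\end{equation*}
We call the elements of $\NN \times \NN$ \emph{entries}, and we call $\{n\} \times \NN$ \emph{row $n$}.

Up to negating some variables, $G$ is computed by the alternating tree $D^*$ obtained from $D$ by replacing each leaf with a gate of rank $1$. Suppressing the leaves of $C$ whose parents have limit rank turns $C$ into a copy of $D^*$. Conversely, preserving an infinite and coinfinite set of the rank-$1$ children of each gate of limit rank turns $D^*$ into a copy of $C$. Hence there are projections $\pi_0$ and $\pi_1$ with $g \circ \pi_0 = G$ and $G \circ \pi_1 = g$.

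Projections are continuous and closed under composition. After replacing $f$ by $f \circ \pi_0$, it therefore suffices to take a $\BSigma^0_\gamma$-measurable $f \colon 2^{\NN \times \NN} \to \NN$ and find a projection $\pi$ of $2^{\NN \times \NN}$ such that $f \circ \pi$ is constant and $G \circ \pi = G$.

\subsection{The games}

A \emph{condition} is a partial assignment of bits to entries that consists of finitely many entire rows of zeros, called its \emph{zero rows}, and finitely many further values. There are countably many conditions. Fix an enumeration of the entries. The following is a variant of the Wadge game; games of this kind also underlie \cite{lsr}.

\begin{definition}
For $c \in \NN$, the game $\mathcal{G}_c$ is played as follows, with $p_{-1} = \emptyset$. In round $n = 0, 1, \dots$:
\begin{enumerate}
    \item \emph{Builder} plays a condition $q_n \supseteq p_{n-1}$ whose domain contains the $n$-th entry.
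    \item \emph{Spoiler} plays a bit $b_n$ and a condition $p_n \supseteq q_n$ with $p_n \setminus q_n$ finite.
\end{enumerate}
Let $x = \bigcup_n q_n$ and $b = (b_n)_{n \in \NN}$. Builder wins if $f(x) = c$ and $G(x) = H(b)$.
\end{definition}

Martin's theorem \cite{martin} states that in an infinite two-player game of perfect information with countably many possible moves and a Borel payoff set, one of the players has a winning strategy. It applies to $\mathcal{G}_c$, since $x$ and $b$ depend continuously on the play.

\begin{lemma}
\label{builder}
Builder has a winning strategy in $\mathcal{G}_c$ for some $c$.
\end{lemma}

\begin{proof}
Suppose not, and fix a winning strategy for Spoiler in every $\mathcal{G}_c$. Write $\delta = 1+\zeta$, so that $\gamma = 2+\zeta$. Lemma~\ref{generators} with $\theta = 2$ gives open sets $U_0, U_1, \dots$ such that $f \circ \varphi$ is $\BSigma^0_\delta$-measurable whenever all the sets $\varphi^{-1}(U_s)$ are clopen. Let $(c_s)_{s \in \NN}$ list each natural number infinitely often.

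Given $z \in 2^\NN$, we play all the games at once while extending a single condition $p$, initially empty. At stage $s$, do the following, always making the first available choice in some fixed enumeration:
\begin{enumerate}
    \item Extend $p$ finitely so that its domain contains the first $s+1$ entries. Play it as Builder's next move in $\mathcal{G}_{c_s}$, and replace $p$ by the condition in Spoiler's reply.
    \item If $z_s = 0$, choose a leaf $m$ of $D$ that has the same parent as leaf $s$ and whose row is disjoint from $\dom(p)$. Make row $m$ a zero row.
    \item If row $s$ is not a zero row, put a $1$ in one of its unassigned entries.
    \item If $U_s$ meets $[p]$, extend $p$ finitely so that $[p] \subseteq U_s$.
\end{enumerate}
Step 2 is possible because a gate with one leaf child has infinitely many. Let $\varphi(z)$ be the union of the conditions, and let $b^c(z)$ be the sequence of bits played by Spoiler in $\mathcal{G}_c$. Every game produces the same array $\varphi(z)$.

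Stages $0, \dots, s$ depend only on $z_0, \dots, z_s$. Thus each $b^c$ is continuous, and step 4 makes each $\varphi^{-1}(U_s)$ clopen. Consequently $f \circ \varphi$ is $\BSigma^0_\delta$-measurable.

By step 3, the rows on which $\varphi(z)$ vanishes are exactly those chosen in step 2. So a gate of $D$ has a leaf child $m$ with $r(\varphi(z))_m = 0$ if and only if it has a leaf child $s$ with $z_s = 0$. A gate depends on its leaf children only through whether one of them is not neutral, so $G(\varphi(z)) = H(z)$.

Spoiler wins every game, so $H(b^c(z)) \neq H(z)$ when $c = f(\varphi(z))$. Choose $a \in \{0,1\}$ with $H^{-1}(\{a\}) \in \BSigma^0_\delta$. Then
\begin{equation*}
    H^{-1}(\{1-a\}) = \bigcup_{c \in \NN} \{z : f(\varphi(z)) = c \text{ and } H(b^c(z)) = a\}
\end{equation*}
is also $\BSigma^0_\delta$. Since $H$ is a $\delta$-tree function with some inputs negated, this contradicts Corollary~\ref{hierarchy}.
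\end{proof}

\subsection{From a strategy to a projection}

Fix $c$ and a winning strategy $\tau$ for Builder in $\mathcal{G}_c$. We will arrange that, for every $y$, the array $\pi(y)$ results from a play following $\tau$ in which Spoiler's bits are $r(y)$. As in a finite injury argument, we treat all guesses about $r(y)$ in turn. The entries written for the sake of wrong guesses are passed off as Spoiler's finite extensions.

A \emph{guess} is a finite sequence $t$ of elements of $\NN \cup \{\infty\}$. Let $K_t$ be the set of arrays $y$ such that, for each $n < |t|$, the first $1$ in row $n$ is at position $t(n)$, where $\infty$ means that there is none. List the guesses without repetition as $t_0, t_1, \dots$, with each guess after its proper prefixes. Let $V_s$ be the finite set of variables $y_{n,t_j(n)}$ with $j \leq s$, $n < |t_j|$, and $t_j(n) \neq \infty$.

\begin{definition}
A \emph{cell} of \emph{index} $s$ and \emph{length} $|t_s|$ is a nonempty set $K_{t_s} \cap [\sigma]$, where $\sigma$ is an assignment to $V_s$. Cells of different indices are regarded as distinct. If $t_j$ is a proper prefix of $t_s$, then each cell $Q$ of index $s$ is contained in a unique cell of index $j$, which we call an \emph{ancestor} of $Q$.
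\end{definition}

There are finitely many cells of each index, so we can list all cells in order of index. The first cell is the whole space. Every array lies in exactly one cell of each length, and each of these cells is an ancestor of the next.

\begin{lemma}
\label{literal}
Let $Q$ be a cell of index $s$, and let $Q'$ be an earlier cell that is not an ancestor of $Q$. Then some literal $\ell_{Q,Q'}$ on a variable in $V_s$ equals $1$ throughout $Q$ and $0$ throughout $Q'$.
\end{lemma}

\begin{proof}
Let $j \leq s$ be the index of $Q'$. We are done if the assignments defining the two cells disagree on $V_j$. Otherwise $j < s$, and neither of $t_j$ and $t_s$ is a prefix of the other. Choose $n$ with $t_j(n) \neq t_s(n)$, and let $k$ be the smaller value. Then $y_{n,k}$ belongs to $V_s$ and takes opposite constant values on the two cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projection}]
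We process the cells in order. While processing a cell $Q$ of index $s$ and length $n$, we \emph{label} finitely many entries by constants or by literals on $V_s$, and we \emph{reserve} finitely many rows for $Q$. No entry is labeled twice and no row is reserved twice. We also attach to $Q$ a position
\begin{equation*}
    q_0, (b_0,p_0), \dots, (b_{n-1},p_{n-1}), q_n
\end{equation*}
that follows $\tau$, extends the positions of the ancestors of $Q$, and has $b_m = 0$ exactly when $t_s(m) = \infty$. Write $q_Q$ for its last move. For all processed cells $Q$, we maintain the following:
\begin{enumerate}[label=(\roman*)]
    \item Every label in a row reserved for $Q$ equals $0$ throughout $Q$.
    \item The zero rows of $q_Q$ are exactly the rows reserved for $Q$ and its ancestors.
    \item Every other entry in $\dom(q_Q)$ has a label, which agrees throughout $Q$ with the value given by $q_Q$.
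\end{enumerate}

For the first cell, let $q_Q$ be the opening move of $\tau$. Reserve its zero rows, and label its other entries by their values. Now let $Q$ have length $n \geq 1$, and let $Q^-$ be its ancestor of length $n-1$.
\begin{enumerate}
    \item In each row reserved for a cell $Q'$ that is not an ancestor of $Q$, give one unlabeled entry the label $\ell_{Q,Q'}$. This maintains (i).
    \item All labels used so far are constant on $Q$. Let $p$ consist of $q_{Q^-}$ together with the values of these labels on $Q$. By (i)--(iii), these values are consistent with $q_{Q^-}$, so $p$ is a finite extension of $q_{Q^-}$. Continue the position of $Q^-$ by letting Spoiler play $p$ and the prescribed bit $b_{n-1}$. Let $q_Q$ be the reply of $\tau$.
    \item Reserve for $Q$ the zero rows of $q_Q$ that are not zero rows of $q_{Q^-}$. None was reserved before, since step 1 put a $1$ of $p$ in every row reserved for a non-ancestor. All their existing labels vanish on $Q$, since $p \subseteq q_Q$. Thus (i) and (ii) hold.
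    \item Consider the finitely many unlabeled entries of $\dom(q_Q)$ outside the zero rows of $q_Q$. Label each by its value under $q_Q$, except that a value $1$ in a row reserved for a cell $Q'$ receives the label $\ell_{Q,Q'}$. By (ii), such a $Q'$ is neither $Q$ nor an ancestor of $Q$, so this literal exists. This gives (iii) and maintains (i).
\end{enumerate}
After all cells have been processed, label the remaining entries by $0$. The labels define a projection $\pi$, and (i)--(iii) still hold.

Fix $y$, and let $Q_n$ be the cell of length $n$ containing $y$. The positions attached to $Q_0, Q_1, \dots$ form a play following $\tau$ in which Spoiler's bits are $r(y)$. By (i)--(iii), the array $\pi(y)$ extends every $q_{Q_n}$, so it is the array produced by this play. Builder wins, and hence $f(\pi(y)) = c$ and $G(\pi(y)) = H(r(y)) = G(y)$.
\end{proof}

\section{Sharpness}
\label{sec:sharpness}

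\subsection{Coding by interleaving}

\begin{definition}
A pair $(E,E')$ of subsets of $\NN$ \emph{codes} $z \in 2^\NN$ if $E$ and $E'$ are disjoint, their union is an infinite set $\{m_0 < m_1 < \cdots\}$, and for every $k$,
\begin{equation*}
    (m_{2k}, m_{2k+1}) \in
    \begin{cases}
        E \times E' & \text{if } z_k = 1, \\
        E' \times E & \text{if } z_k = 0.
    \end{cases}
\end{equation*}
\end{definition}

\begin{lemma}
\label{coding}
The coding relation has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item The set of triples $(E,E',z)$ such that $(E,E')$ codes $z$ is $\BPi^0_2$.
    \item If $L, L' \subseteq \NN$ are infinite, every $z$ is coded by a pair with $E \subseteq L$ and $E' \subseteq L'$.
    \item Suppose $(E,E')$ codes $z$. Then $E$ and $E'$ are infinite, and they code no other sequence. If one element is added to or removed from one of them, the resulting pair does not code $z$.
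\end{enumerate}
\end{lemma}

\begin{proof}
For (a), infinitude of $E \cup E'$ is a $\BPi^0_2$ condition, and a violation of any other requirement is witnessed by finitely many bits. For (b), choose $m_0 < m_1 < \cdots$ successively from $L$ or $L'$, as $z$ dictates.

The first assertions of (c) are immediate. For the last, consider the infinite word recording which of the two sets contains each $m_j$. This word is determined by $z$ and is not eventually constant. If both pairs coded $z$, then deleting one letter would leave the word unchanged, which is possible only for an eventually constant word.
\end{proof}

\subsection{The counterexample}

If $\alpha \leq 2$, then $e(\alpha) = \alpha$, and Theorem~\ref{main}(b) holds with $B = \emptyset$. Assume that $\alpha \geq 3$, and let $C$ be the tree computing $g$. As before, put $(\theta,\eta) = (\alpha,\beta)$ if $\alpha$ is a limit, and otherwise let $\theta+1 = \alpha$ and $\eta = 1+\beta$. Then
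\begin{equation*}
    \rank(C) = \theta+\eta, \qquad 1+\eta = e(\alpha)+\beta \geq 2, \qquad \xi+1 < \alpha \text{ for all } \xi < \theta.
\end{equation*}
Call a node \emph{low} if its rank is less than $\theta$. Enumerate the children of each gate $u$ as $u_0, u_1, \dots$, and put
\begin{equation*}
    E_u(x) = \{n \in \NN : u_n(x) \text{ is not the neutral value of } u\}.
\end{equation*}
If $u$ and $v$ are incomparable low gates, then infinitely many variables of $C$ belong to neither of them. Let $z_{u,v}(x) \in 2^\NN$ list the values of these variables in a fixed order. Define
\begin{equation*}
    B_{u,v} = \{x : (E_u(x), E_v(x)) \text{ codes } z_{u,v}(x)\} \qquad \text{and} \qquad B = \bigcup_{u,v} B_{u,v},
\end{equation*}
where the union is over all ordered pairs of incomparable low gates.

\begin{lemma}
\label{complexity}
The set $B$ is $\BSigma^0_\alpha$.
\end{lemma}

\begin{proof}
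Fix $u$ and $v$, and let $\xi$ be the larger of their ranks. Their children compute $\BDelta^0_\xi$ sets, so the map $x \mapsto (E_u(x), E_v(x), z_{u,v}(x))$ is $\BSigma^0_\xi$-measurable. By Lemma~\ref{coding}(a), the set $B_{u,v}$ is $\BPi^0_{\xi+1}$. Finally, $\xi+1 < \alpha$, and there are countably many pairs.
\end{proof}

Given a restriction $\rho$, call a gate \emph{wide} if it is live and has infinitely many live children. On $[\rho]$, a gate that is not wide is constant or is the conjunction or disjunction of finitely many of its children. By induction on rank, a node with no wide gate at or below it therefore computes a clopen subset of $[\rho]$.

\begin{lemma}
\label{outside}
If $[\rho] \cap B = \emptyset$, then $g^\rho$ computes a set of rank at most $1+\eta$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are incomparable wide low gates, and let $L$ and $L'$ be the sets of indices of their live children. Assign arbitrary values to the free variables belonging to neither gate. This determines $z = z_{u,v}(x)$. By Lemma~\ref{coding}(b), some $E \subseteq L$ and $E' \subseteq L'$ code $z$. By Lemma~\ref{basic}(b), we can assign the remaining free variables so that $E_u(x) = E$ and $E_v(x) = E'$. Then $x \in [\rho] \cap B$, a contradiction. Hence any two wide low gates are comparable.

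It follows by induction on rank that every low node computes a $\BDelta^0_2$ subset of $[\rho]$. This is clear for leaves and for gates that are not wide. At a wide low gate, at most one child has a wide gate at or below it. All the other children compute clopen sets, so the gate computes the union of a $\BDelta^0_2$ set with an open set, or the intersection of a $\BDelta^0_2$ set with a closed set.

The low nodes whose parents are not low are pairwise incomparable. We can therefore choose one of them, $w$, such that all the others compute clopen subsets of $[\rho]$. For $b \in \{0,1\}$, let $g_b$ be the function on $[\rho]$ computed by $C$ after $w$ is replaced by the constant $b$. By induction on $\zeta$, an $\OR$-gate of original rank $\theta+\zeta$ computes a $\BSigma^0_{1+\zeta}$ set in this modified tree, and an $\AND$-gate of that rank computes a $\BPi^0_{1+\zeta}$ set. Thus $g_0$ and $g_1$ compute sets in the same class $\Gamma \in \{\BSigma^0_{1+\eta}, \BPi^0_{1+\eta}\}$. By monotonicity,
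\begin{equation*}
    g(x) = g_0(x) \OR \big(w(x) \AND g_1(x)\big) \qquad \text{for all } x \in [\rho].
\end{equation*}
Since $1+\eta \geq 2$, we have $\BDelta^0_2 \subseteq \Gamma$, so $g^\rho$ computes a set in $\Gamma$.
\end{proof}

\begin{lemma}
\label{inside}
If $[\rho] \subseteq B$, then $g^\rho$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $g^\rho$ is discontinuous. A node that is discontinuous on $[\rho]$ is a live gate, and it is wide or has a discontinuous child. Descending from the root, we reach a wide gate $w$ all of whose ancestors are live. Let $L$ be the infinite set of indices of its live children.

Use Lemma~\ref{basic}(b) and (c) to extend $\rho$ as follows. At each proper ancestor of $w$, suppress all children off the path to $w$. For each $n \in L$, preserve $w_n$, leaving it a single free variable $y_n$. Fix all variables other than the $y_n$, and call the result $\rho'$.

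Fix incomparable low gates $u$ and $v$, and let $X = B_{u,v} \cap [\rho']$. We claim that, for all but at most two $n \in L$, flipping $y_n$ maps $X$ to a set disjoint from $X$. There are three cases, each using Lemma~\ref{coding}(c).
\begin{itemize}
    \item One of the gates, say $u$, is a proper ancestor of $w$. Then $E_u(x)$ has at most one element for $x \in [\rho']$, so $X$ is empty.
    \item One of the gates, say $u$, equals $w$. Flipping any $y_n$ changes $E_u(x)$ by one element and leaves $E_v(x)$ and $z_{u,v}(x)$ unchanged.
    \item Otherwise, each of $u$ and $v$ is strictly below $w$ or incomparable with $w$, and so has at most one free variable. Flipping any other $y_n$ changes $z_{u,v}(x)$ and leaves $E_u(x)$ and $E_v(x)$ unchanged.
\end{itemize}

If the Borel set $X$ were nonmeager in $[\rho']$, it would be comeager in a nonempty basic open set $N$. For large $n \in L$, flipping $y_n$ is a homeomorphism of $N$, so $N$ would have two disjoint comeager subsets. Thus $X$ is meager. It follows that $B \cap [\rho']$ is meager in $[\rho']$, which contradicts $[\rho'] \subseteq B$ by the Baire category theorem.
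\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
Combine Lemmas~\ref{complexity}, \ref{outside}, and~\ref{inside} with the equality $1+\eta = e(\alpha)+\beta$.
\end{proof}

\begin{remark}
The rank $\omega^\xi+\beta$ in Corollary~\ref{limit-classes} is also optimal. Apply Theorem~\ref{main}(b) to the ordinals $\mu$ and $\omega^\xi+\beta$. The resulting set is $\BDelta^0_\lambda$, and $e(\mu)+\omega^\xi+\beta = \omega^\xi+\beta$.
\end{remark}

\subsection{Optimality of Theorem~\ref{piecewise}}

\begin{corollary}
\label{pieces-sharp}
For every $\theta \geq 1$ and every finite $\eta$, Theorem~\ref{piecewise} fails if the pieces are allowed to lie in $\BSigma^0_{\theta+\min(\eta,2)+1}$. This is so even without the requirement that $[\rho]$ lie in one piece.
\end{corollary}

\begin{proof}
We use a two-valued function $f$, whose two fibers are the pieces. If $\eta \leq 2$, take $f = g$; a $(1+\eta)$-tree function is never continuous. If $\eta \geq 3$, let $f$ be the characteristic function of the set $B$ given by Theorem~\ref{main}(b) for $(\alpha,\beta) = (\theta+2, \eta-2)$. Suppose that $f^\rho$ is continuous and $g^\rho$ is a $(1+\eta)$-tree function. By Lemma~\ref{covering}(a), we may also assume that $\rho$ decides $B$. Then $g^\rho$ computes a set of rank at most $\eta$, contradicting Corollary~\ref{hierarchy}.
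\end{proof}

\subsection{Leach's conjecture}

\begin{proof}[Proof of Corollary~\ref{conjecture}]
The characteristic function of a set of rank $\alpha$ is $\BSigma^0_{\alpha+1}$-measurable, and $e(\alpha) \leq \alpha$. By Theorem~\ref{main} and Corollary~\ref{hierarchy}, the conjecture therefore holds for $\gamma$ if and only if
\begin{equation*}
    e(\alpha)+\beta = \gamma \qquad \text{whenever } \gamma = \alpha+\beta \text{ and } \beta \geq 1.
\end{equation*}
If $\gamma \leq 3$, this holds because $e(\alpha) = \alpha$ for $\alpha \leq 2$. If $\gamma = \omega^\xi$, it holds because every such decomposition has $\beta = \gamma$.

If $\gamma \geq 4$ is a successor, it fails for $\beta = 1$, since $e(\alpha)+1 \leq 3$. Finally, let $\gamma$ be a limit ordinal that is not a power of $\omega$. Its Cantor normal form gives $\gamma = \omega^\xi+\beta$ with $\omega \leq \beta < \gamma$, and then $e(\omega^\xi)+\beta = \beta < \gamma$.
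\end{proof}

\end{document}
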